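\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Case}[1]{\medskip\noindent{\bf Case #1.}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{Rmk}{Remark}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}

\title[Waring's problem for Hermitian lattices]
{Waring's Problem for Hermitian Lattices over Imaginary Quadratic Fields of Large Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermitian lattice, sums of norms, $g$-invariant}
\subjclass[2020]{Primary 11E39; Secondary 11E25, 11E41}

\begin{document}

\begin{abstract}
Let $g_K(n)$ be the least number $g$ such that every Hermitian lattice of rank $n$ over an imaginary quadratic field $K$ which is a sum of norms is a sum of $g$ norms. Let $g(n)$ be the corresponding number for sums of squares over $\Z$. We prove that $g_K(n)\le g(2n)$, and that for each $n$ equality holds for all but finitely many $K$. In particular, $g_K(1)=5$, $g_K(2)=7$ and $g_K(3)=10$ with finitely many exceptions. When $n\ge2$ the exceptional fields are effectively bounded.
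\end{abstract}

\maketitle

\section{introduction}

The question of how many squares are needed to write a sum of squares is one of the oldest in number theory. For integers the answer is four, by Lagrange's theorem of 1770. In 1930, Mordell \cite{Mo} raised the same question for squares of integral linear forms. Write $g(n)$ for the least number such that every sum of squares of integral linear forms in $n$ variables is a sum of $g(n)$ such squares. Mordell showed that $g(2)=5$, and in 1937 Ko \cite{Ko} obtained $g(n)=n+3$ for $n\le5$. In 1996, Icaza \cite{Ic} gave an explicit finite bound for every $n$, and in 1997 M.-H. Kim and Oh \cite{KO} found that $g(6)=10$.

The problem has since been studied over totally real fields. Kala and Yatsyna \cite{KY} observed that the Pythagoras number of an order of degree $d$ is at most $g(d)$. Kr\'asensk\'y and Yatsyna \cite{KrY} extended this to the bound $g(dn)$ for quadratic lattices of rank $n$. They also showed that the value $g(4)=7$ is attained in rank two over all but a few real quadratic fields.

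Over an imaginary quadratic field $K$, squares are replaced by norms, and one obtains an invariant $g_K(n)$ of Hermitian lattices of rank $n$. Beli, Chan, Icaza and Liu \cite{BCIL} proved bounds of the shape $e^{O(\sqrt n)}$ for $g(n)$, and for $g_K(n)$ when $K$ has class number one. Liu \cite{Li1} gave an explicit upper bound for every $K$. Work on exact values has concentrated on rank one, where the non-free lattices already make the question nontrivial. Liu determined $g_K(1)$ for the fields of class number $2$ or $3$ in \cite{Li2}, and gave an algorithm which computes $g_K(1)$ for a given field in \cite{Li3}. As far as we know, there was no $n$ for which $g_K(n)$ had been determined for all fields of large discriminant.

We do this for every $n$. First we attach to a Hermitian lattice of rank $n$, free or not, an integral matrix of size $2n$. The argument of \cite{KY,KrY} then gives $g_K(n)\le g(2n)$. Secondly, we construct lattices which attain this bound once the discriminant is large. For $n\ge2$ the construction is effective. For $n=1$ the lattices cannot be free, and we find them with Duke's equidistribution theorem. Thus, for example, over all but finitely many imaginary quadratic fields some ternary Hermitian form is a sum of ten norms but not of nine. We do not determine the finite sets of exceptional fields.

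\section{Preliminaries}

Throughout, $K=\Q(\sqrt{-D})$ is the imaginary quadratic field of discriminant $-D$, and $\sqrt{-D}=i\sqrt D$. Its ring of integers is
\[
\calO=\{(u+v\sqrt{-D})/2 : u,v\in\Z,\ u\equiv Dv \pmod 2\}.
\]
A \emph{lattice} of rank $n$ is a finitely generated $\calO$-module $L$ which spans an $n$-dimensional positive definite Hermitian space $(V,H)$ over $K$. We put $H(x)=H(x,x)$; this function determines the form. A finitely generated torsion-free $\calO$-module is projective, and it is free if and only if its top exterior power is free.

We call $L$ a \emph{sum of $N$ norms} if $H(x)=\sum_{j=1}^N|\lambda_j(x)|^2$ for some $\lambda_j\in\Hom_\calO(L,\calO)$. Equivalently, $L$ is represented by the standard lattice $\calO^N$. The least such $N$ is denoted by $\len(L)$. Then $g_K(n)$ is the supremum of $\len(L)$ over all sums of norms of rank $n$.

Similarly, a symmetric matrix $Q$ of size $k$ is a \emph{sum of $N$ squares} if $Q=\sum_{j=1}^Nv_jv_j^t$ with $v_j\in\Z^k$. The least such $N$ is $\len(Q)$, and $g(k)$ is the maximum of $\len(Q)$, which is finite by \cite{Ic}. We call $Q$ \emph{extremal} if $\len(Q)=g(k)$.

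An extremal matrix is positive definite. Indeed, in any expression of $x^tQx+y^2$ as a sum of squares, exactly one linear form involves $y$, and it equals $\pm y$. So $g$ is strictly increasing. On the other hand, a singular sum of squares involves only $k-1$ variables after a unimodular change of basis.

We now describe $\calO$-modules by integral matrices. Call $W\in M_{2n}(\Z)$ \emph{admissible} if
\[
W^2=-DI,\qquad W\equiv DI \pmod 2.
\]
Letting $\sqrt{-D}$ act as $W$ makes $\Z^{2n}$ a torsion-free $\calO$-module $\Lambda_W$ of rank $n$. Every such module is obtained in this way by choosing a $\Z$-basis. Put $L_W=\Hom_\calO(\Lambda_W,\calO)$. Since projective modules are reflexive, the underlying module of any lattice is some $L_W$, and the $\calO$-linear maps $L_W\to\calO$ are the maps $x\mapsto x(v)$ with $v\in\Z^{2n}$. The module $L_W$ is free if and only if $\Lambda_W$ is.

Let $e_1,\dots,e_{2n}$ be the standard basis of $\Z^{2n}$. To a symmetric integral matrix $R$ of size $2n$ we attach the Hermitian form
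\[
H_R(x,y)=\sum_{j,k}R_{jk}\,x(e_j)\overline{y(e_k)}\qquad(x,y\in L_W).
\]
It depends linearly on $R$, and $H_{vv^t}(x)=|x(v)|^2$. Therefore
\begin{equation}\label{eq:dict}
\begin{gathered}
(L_W,H)\text{ is a sum of $N$ norms if and only if}\\
H=H_Q\text{ for some sum $Q$ of $N$ squares.}
\end{gathered}
\end{equation}

Different matrices may give the same form. To see when, put $J=W/\sqrt D$, so that $J^2=-I$. Write $(x(e_1),\dots,x(e_{2n}))=\xi^t+i\eta^t$ with real column vectors $\xi,\eta$. The condition $x(Wv)=\sqrt{-D}\,x(v)$ gives $\eta^t=-\xi^tJ$. Hence
\[
H_R(x)=\xi^tR\xi+\eta^tR\eta=\xi^t(R+JRJ^t)\xi .
\]
The map $x\mapsto\xi$ embeds $L_W$ in $\frac12\Z^{2n}$ as a subgroup of rank $2n$. It follows that
\begin{equation}\label{eq:rel}
H_R=0\iff R+JRJ^t=0\iff WR=RW^t .
\end{equation}
A symmetric integral matrix $R$ satisfying \eqref{eq:rel} is called a \emph{relation} of $W$. For a positive integer $B$, we say that $W$ is \emph{$B$-generic} if it has no nonzero relation with all entries in $[-B,B]$. The operator norm is denoted by $\|\cdot\|$.

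Finally, to a reduced positive binary form $f=ax^2+bxy+cy^2$ of discriminant $-D$ we attach
\[
W_f=\mat{b}{2c}{-2a}{-b},\qquad z_f=\frac{-b+\sqrt{-D}}{2a}.
\]
The matrix $W_f$ is admissible, and $\Lambda_{W_f}\cong\Z+\Z z_f$. These modules represent each of the $h$ ideal classes of $K$ exactly once. Multiplying out, we find that
\begin{equation}\label{eq:unary}
\mat{\alpha}{\beta}{\beta}{\gamma}\text{ is a relation of }W_f\iff a\alpha+b\beta+c\gamma=0 .
\end{equation}
Duke's theorem \cite{Du} states that, as $D\to\infty$, the $h$ points $z_f$ become equidistributed on the modular surface with respect to the probability measure $\frac3\pi y^{-2}\,dx\,dy$. In particular $h\to\infty$.

\section{main results}

The upper bound is immediate. By \eqref{eq:dict}, a sum of norms of rank $n$ has the form $(L_W,H_Q)$, where $Q$ is a sum of squares of size $2n$. Then $Q$ is a sum of $g(2n)$ squares, and \eqref{eq:dict} gives
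\begin{equation}\label{eq:upper}
g_K(n)\le g(2n).
\end{equation}

For the lower bound, fix an extremal matrix $Q$ of size $2n$ and a positive integer $C$, and put
\begin{equation}\label{eq:B}
B=(1+C^2)\tr Q .
\end{equation}
Suppose that $W$ is an admissible $B$-generic matrix of size $2n$ with $\|W\|\le C\sqrt D$. As $Q$ is positive definite, $L=(L_W,H_Q)$ is a lattice of rank $n$, and it is a sum of norms. Let $Q'$ be any sum of squares with $H_{Q'}=H_Q$. By \eqref{eq:rel},
\[
\tr Q'\le\tr(Q'+JQ'J^t)=\tr(Q+JQJ^t)\le B .
\]
So both $Q$ and $Q'$ have their eigenvalues in $[0,B]$, and the relation $Q'-Q$ has its entries in $[-B,B]$. Hence $Q'=Q$, and \eqref{eq:dict} shows that
\begin{equation}\label{eq:lower}
\len(L)=\len(Q)=g(2n).
\end{equation}

It remains to construct such matrices $W$ for large $D$. Since $B$ depends on $C$, it is essential that $C$ be independent of $B$. In the three cases below, $B$ is an arbitrary positive integer and $C$ is an absolute constant.

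\Case{I} Raising the rank by two.
Let $W'$ be an admissible $B$-generic matrix of size $2k$, where $k=0$ is allowed. Put
\[
A=4B,\qquad \sigma=(2k+1)(2B+1)^{2k},\qquad M=(2A+1)^5\sigma ,
\]
and assume that $D\ge M^{10}$. We shall find an admissible matrix $W$ of size $4$ such that $\|W\|\le8\sqrt D$, the module $\Lambda_W$ is free, and $W\oplus W'$ is $B$-generic.

For $w=(p,q,r,s,t)\in\Z^5$ put
\[
P=\mat{p}{2q}{2r}{-p},\qquad W(w)=\mat{P}{-2sI}{2tI}{-P}.
\]
Then $W(w)^2=(p^2+4qr-4st)I$. Thus $W(w)$ is admissible whenever
\begin{equation}\label{eq:quadric}
st-qr=(D+p^2)/4 .
\end{equation}
Let $S$ consist of $0$ and the entries of all matrices $XW'^t$, where $X$ is an integral $4\times2k$ matrix with entries in $[-B,B]$. Then $|S|\le\sigma$. Call a linear form
\[
\ell(w)=\alpha_1p+\alpha_2q+\alpha_3r+\alpha_4s+\alpha_5t
\]
\emph{small} if its coefficients are integers in $[-A,A]$. There are at most $M$ pairs $(\ell,u)$ with $\ell$ small and $u\in S$.

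\Case{I-1} The choice of $w$.
We look for a solution of \eqref{eq:quadric} such that
\begin{equation}\label{eq:avoid}
\ell(w)\notin S\quad\text{for every nonzero small }\ell .
\end{equation}

Among the $M+1$ integers following $8AM^3$, choose $q$ so that \eqref{eq:avoid} holds for the forms which involve $q$ alone. This is possible because each pair $(\ell,u)$ excludes at most one value. We have $q\le9AM^3$, so
\[
\sqrt D\ge M^5\ge36AM^4\ge2(M+1)q .
\]
Hence the interval $[\sqrt D/2,\sqrt D]$ contains at least $M+1$ integers $s\equiv1\pmod q$. In the same way, we choose one of them so that \eqref{eq:avoid} holds for all forms in $q$ and $s$. Then $\gcd(q,s)=1$ and $s>(A+1)q$.

Take $p_0\in\{0,1\}$ with $p_0\equiv D\pmod2$. For $j=0,1,\dots,2M$ put $p=p_0+2j$. The right side of \eqref{eq:quadric} is then a monic quadratic polynomial $N(j)\in\Z[j]$. For each $j$, equation \eqref{eq:quadric} has a unique integral solution $(r,t)$ with $0\le r<s$. Call the resulting point $w_j$.

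Let $(\ell,u)$ be a pair with $(\alpha_1,\alpha_3,\alpha_5)\neq0$. We claim that $\ell(w_j)=u$ for at most two values of $j$. This is clear if $\alpha_3=\alpha_5=0$. Otherwise put $\Delta=\alpha_3s+\alpha_5q$, and note that $|\Delta|\ge q$. The equation $\ell(w_j)=u$ reads $\alpha_3r+\alpha_5t=\mu(j)$, where $\mu\in\Z[j]$ has degree at most one. Together with \eqref{eq:quadric} it gives
\[
\Delta r=s\mu(j)-\alpha_5N(j),\qquad \Delta t=q\mu(j)+\alpha_3N(j).
\]
So $j$ is a root modulo $\Delta$ of a fixed integral quadratic polynomial whose leading coefficient $\kappa$ satisfies $0<|\kappa|\le A$. If there were three such values $j_1<j_2<j_3$, then $\Delta$ would divide
\[
\kappa(j_2-j_1)(j_3-j_1)(j_3-j_2).
\]
This is impossible, since this nonzero integer has absolute value at most $8AM^3<q$. The claim follows.

At most $2M$ of the $2M+1$ values of $j$ are excluded, so some $w=w_j$ satisfies \eqref{eq:avoid}. Put $W=W(w)$. We have $0\le p,q,r,s\le\sqrt D$, and $0<t\le2\sqrt D$ by \eqref{eq:quadric}. Summing the squares of the entries gives
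\[
\|W\|^2\le4p^2+8(q^2+r^2+s^2+t^2)\le60D .
\]

\Case{I-2} The relations of $W\oplus W'$.
Let
\[
\mat{R}{X}{X^t}{R'}
\]
be a relation with entries in $[-B,B]$. Then $R$ is a relation of $W$, $R'$ is a relation of $W'$, and $WX=XW'^t$. By hypothesis $R'=0$.

The entries of $W(w)X$ are small linear forms, and their values at our point lie in $S$. By \eqref{eq:avoid} they are zero, so $X=0$ because $W$ is invertible.

Likewise the entries of $W(w)R-RW(w)^t$ are small linear forms which vanish at our point, so they vanish identically. In other words, $W(w)R$ is symmetric for every $w$. Write
\[
R=\mat{R_1}{R_2}{R_2^t}{R_3}.
\]
The coefficients of $s$ and $t$ show that $R_1=R_3=0$ and that $R_2$ is symmetric. The remaining condition says that $PR_2$ is skew-symmetric for all $p,q,r$. Its diagonal entries are
\[
p(R_2)_{11}+2q(R_2)_{21},\qquad 2r(R_2)_{12}-p(R_2)_{22},
\]
so $R_2=0$. Thus $W\oplus W'$ is $B$-generic.

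\Case{I-3} The module $\Lambda_W$.
Put
\[
\Omega=\mat{0}{1}{-1}{0},\qquad \Phi=\mat{0}{\Omega}{\Omega}{0},\qquad\text{so that}\quad
\Phi W=\mat{2t\Omega}{-\Omega P}{\Omega P}{-2s\Omega}.
\]
Since $\Omega P$ is symmetric, both $\Phi$ and $\Phi W$ are skew-symmetric. Hence
\[
\Psi(x,y)=\tfrac12\bigl(x^t\Phi Wy+\sqrt{-D}\;x^t\Phi y\bigr)
\]
is an alternating pairing on $\Lambda_W$. It takes values in $\calO$ because $W\equiv DI\pmod2$. It is $\calO$-bilinear because $\Psi(x,Wy)=\sqrt{-D}\,\Psi(x,y)$. Its values $\Psi(e_2,e_4)=q$ and $\Psi(e_3,e_4)=-s$ are coprime. So $\Psi$ maps the rank one projective module $\bigwedge^2_\calO\Lambda_W$ isomorphically onto $\calO$, and $\Lambda_W$ is free.

\Case{II} Rank three.
We construct an admissible $B$-generic matrix of size $6$ with $\|W\|\ll\sqrt D$, for all $D$ beyond a bound which is effectively computable from $B$. The constants implied by $\ll$ and $\asymp$ are absolute and effective.

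Let $\theta^3=2$. The ring $\Z[\theta]$ is a principal ideal domain, and $\theta-1$ is a unit. Let $\tau_1,\tau_2,\tau_3$ be its embeddings in $E=\Q(\sqrt[3]2,\sqrt{-3})$. A prime $l\equiv5\pmod6$ is unramified in $E$. It factors in $\Z[\theta]$ as $l=\pi_l\pi_l'$, where $\pi_l$ and $\pi_l'$ are primes of norms $\pm l^2$ and $\pm l$. If $l\nmid D$, then $-D$ has two square roots in the field $\Z[\theta]/\pi_l$ of $l^2$ elements, whether or not $l$ splits in $K$.

\Case{II-1} The candidates.
Fix $m$ with $2^m>2(2B+1)^{36}$. For large $D$ there are distinct primes $l_1,\dots,l_m\equiv5\pmod6$, none dividing $D$, such that
\[
D^{3/4}\le l_1\cdots l_m\le2D^{3/4},\qquad l_m\ge\sqrt D .
\]
Indeed, $D$ has at most $\log_2D$ prime factors. By the prime number theorem modulo $6$, which is effective, we can first choose $l_1,\dots,l_{m-1}$ with product at most $D^{1/4}$, and then choose $l_m$ in the required interval.

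Let $a$ be a generator of the ideal $(\pi_{l_1}\cdots\pi_{l_m})$. Its norm has absolute value $\asymp D^{3/2}$. After multiplying $a$ by a power of $\theta-1$, we have $|\tau_j(a)|\asymp\sqrt D$ for all $j$.

There are $2^m$ classes $b$ modulo $2a$ in $\Z[\theta]$ with $b\equiv D\pmod2$ and $b^2\equiv-D\pmod a$. In each class take a representative with $|\tau_j(b)|\ll\sqrt D$ for all $j$. Since $D^2\equiv-D\pmod4$, the element $c=(b^2+D)/(4a)$ lies in $\Z[\theta]$, and $|\tau_j(c)|\ll\sqrt D$. Put
\[
U=\mat{b}{2c}{-2a}{-b}.
\]
Identify $\Z[\theta]^2$ with $\Z^6$ by means of the basis $1,\theta,\theta^2$, and let $W$ be the matrix of $U$. Then $W$ is admissible and $\|W\|\ll\sqrt D$.

\Case{II-2} The relations.
Fix a nonzero symmetric integral matrix $R$ of size $6$ with entries in $[-B,B]$. We show that, for large $D$, it is a relation for at most two of the $2^m$ candidates. By the choice of $m$, some candidate is then $B$-generic.

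The three embeddings give a fixed matrix $T\in GL_6(E)$ with
\[
TWT^{-1}=\tau_1(U)\oplus\tau_2(U)\oplus\tau_3(U).
\]
Choose a nonzero $2\times2$ block $X$ of $TRT^t$, say in position $(i,j)$. It depends only on $R$. If $R$ is a relation of $W$, then
\[
\tau_i(U)X=X\tau_j(U)^t .
\]
If $X$ had rank one, then $\tau_i(U)$ would have an eigenvector over $E$. This would give $\sqrt{-D}\in E$, that is, $D=3$. So we may assume that $X$ is invertible. Write
\[
Y=X\Omega=\mat{x}{y}{u}{v}.
\]
As $U^t=-\Omega U\Omega^{-1}$, we get $\tau_i(U)=-Y\tau_j(U)Y^{-1}$. The lower left entries give
\begin{equation}\label{eq:conj}
-\det Y\cdot\tau_i(a)=v^2\tau_j(a)-uv\,\tau_j(b)+u^2\tau_j(c).
\end{equation}

If $u\ne0$, substitute $c=(b^2+D)/(4a)$. Then \eqref{eq:conj} is an equation of degree two for $\tau_j(b)$, and it holds for at most two candidates.

If $u=0$ and $i=j$, then \eqref{eq:conj} gives $x=-v\neq0$. The upper left entries of $\tau_i(U)Y=-Y\tau_i(U)$ now give $v\tau_i(b)+y\tau_i(a)=0$. This holds for at most one candidate.

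If $u=0$ and $i\ne j$, then $\tau_i(a)/\tau_j(a)=-v/x$, a nonzero element of $E$ which depends only on $R$. Put $l=l_m$. The three conjugates of $\pi_l'$ are nonunits with product $\pm l$, and they are pairwise coprime because $l$ is unramified in $E$. Since
\[
\tau_i(\pi_l)/\tau_j(\pi_l)=\tau_j(\pi_l')/\tau_i(\pi_l'),
\]
the quotient $\tau_i(a)/\tau_j(a)$ has nonzero valuation at some prime above $l$. As $l\ge\sqrt D$, this is impossible once $D$ exceeds a bound computable from $R$. This completes Case II.

\Case{III} Rank one, and free modules of rank three.
Let $n=1$ or $3$. For all large $D$ we find reduced forms $f_1,\dots,f_n$ such that $W=W_{f_1}\oplus\dots\oplus W_{f_n}$ is $B$-generic and $\|W\|\le8\sqrt D$, with $\Lambda_W$ free if $n=3$.

If $n=1$, choose $f_1$ uniformly at random. If $n=3$, choose $(f_1,f_2,f_3)$ uniformly among the triples whose ideal classes have trivial product. Then $\Lambda_W$ is free, each $f_i$ is uniformly distributed, and any two of the $f_i$ are independent. There are three ways in which the choice can fail.

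\Case{III-1} Some $z_{f_i}$ has imaginary part greater than $6$.
By Duke's theorem, the upper limit of the probability of this event is at most $n/(2\pi)<1/2$. If it does not occur, then $\|W\|\le8\sqrt D$. Indeed, for $z_f=x+iy$ with $|x|\le1/2$ and $\sqrt3/2\le y\le6$ we have
\[
\frac{W_f}{\sqrt D}=\frac1y\mat{-x}{x^2+y^2}{-1}{x},\qquad
\frac{\|W_f\|}{\sqrt D}\le\frac{1+x^2+y^2}{y}<8 .
\]

\Case{III-2} Some $W_{f_i}$ is not $B$-generic, while $z_{f_i}$ has imaginary part at most $6$.
By \eqref{eq:unary}, the point $z_{f_i}$ lies on one of finitely many curves
\[
\alpha-2\beta x+\gamma(x^2+y^2)=0,\qquad (\alpha,\beta,\gamma)\ne0,
\]
which depend only on $B$. They meet the part $y\le6$ of the fundamental domain in a compact set of measure zero. By Duke's theorem, the probability of this event tends to $0$.

\Case{III-3} For some $i\ne j$ we have $W_{f_i}X=XW_{f_j}^t$, where $X\neq0$ is an integral matrix with entries in $[-B,B]$.
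The image of $X$ is stable under $W_{f_i}$, which has no real eigenvalue. So $X$ is invertible, and $f_i$ is determined by $f_j$ and $X$. The probability of this event is at most $6(2B+1)^4/h$, which tends to $0$.

For large $D$, some choice avoids all three events. The condition $WR=RW^t$ splits into conditions on the $2\times2$ blocks of $R$, so this choice gives a $B$-generic matrix. This completes Case III.

\medskip
We now put the cases together. Let $C\ge8$ be an integer which is at least the absolute constant in the bound $\|W\|\ll\sqrt D$ of Case II. Given $n$, define $B$ by \eqref{eq:B}.

For $n=1$ we use Case III. For even $n$ we start from $k=0$ and apply Case I repeatedly. For odd $n\ge3$ we start from Case II or from Case III, and again apply Case I repeatedly. The first start gives an effective bound on $D$, and the second gives a free module.

In each instance we obtain, for all large $D$, an admissible $B$-generic matrix of size $2n$ with $\|W\|\le C\sqrt D$. So \eqref{eq:lower} applies.

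\begin{Rmk}\label{rmk:eff}
If the number $g(2n)$ is given, an extremal matrix of size $2n$ can be found by a finite search, and so $B$ can be computed. For $n=2$ we may take $Q=\operatorname{diag}(1,1,1,7)$ and $C=8$. Then $B=650$, and Case I applies as soon as $D\ge5201^{50}$. We have not tried to make this bound small.
\end{Rmk}

\begin{Rmk}
In rank one, free lattices do not suffice, since by Lagrange's theorem a free unary sum of norms is a sum of four norms. Moreover, if $f=ax^2+cy^2$, then \eqref{eq:unary} shows that the form $H_Q$ on $L_{W_f}$ depends only on the diagonal of $Q$, so four norms suffice there too. Hence $g_K(1)\le4$ whenever all reduced forms of discriminant $-D$ are diagonal. This happens when $D/4$ is an even square-free idoneal number, such as $462$. Thus any explicit bound for the exceptional fields in rank one is also a bound for these idoneal numbers. Our proof gives no explicit bound in rank one, nor for free lattices of odd rank, because it uses Duke's theorem.
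\end{Rmk}

The inequality \eqref{eq:upper} and the constructions above prove the following theorems.

\begin{Thm}
For every imaginary quadratic field $K$ and every $n\ge1$, we have $g_K(n)\le g(2n)$.
\end{Thm}

In particular, the bound of \cite{BCIL} for $g(n)$ gives $g_K(n)\le e^{O(\sqrt n)}$ with a constant independent of $K$.

\begin{Thm}
For every $n\ge1$, the equality
\[
g_K(n)=g(2n)
\]
holds for all but finitely many imaginary quadratic fields $K$. If $n\ge2$, then moreover:
\begin{enumerate}
\item the discriminants of the exceptional fields are bounded by a number effectively computable from $n$ and $g(2n)$;
\item for all but finitely many $K$, the value $g(2n)$ is attained by a free lattice, that is, by a Hermitian form in $n$ variables.
\end{enumerate}
\end{Thm}

The values of Mordell, Ko and Kim--Oh, together with Remark \ref{rmk:eff}, now give the following.

\begin{Cor}
For $n=1,2,3$ and every $K$, the number $g_K(n)$ is at most the value in the table. It equals this value for the fields indicated.

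\medskip
\begin{center}
\begin{tabular}{c|c|l}\hline
$n$ & $g_K(n)$ & fields\\ \hline
$1$ & $5$ & all but finitely many\\
$2$ & $7$ & all with $D\ge10^{186}$\\
$3$ & $10$ & all with $D$ beyond an effectively computable bound\\ \hline
\end{tabular}
\end{center}
\end{Cor}

\end{document}
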